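\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Extremal toric metrics by the maximum principle]
{A maximum principle proof of the existence theorem for extremal
metrics on toric manifolds and homogeneous toric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Lian and Sheng that relative
$\widehat K$-polystability is equivalent to the solvability of the
prescribed scalar curvature equation on toric manifolds and homogeneous
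toric bundles. The metric is bounded by the maximum principle, without
appeal to the estimates of Chen and Cheng.
\end{abstract}

\maketitle

\section{\bf Introduction}

Calabi proposed extremal metrics as the canonical representatives of a
K\"ahler class, and the Yau--Tian--Donaldson problem asks for a stability
condition that detects them. On a toric manifold the question is one about
convex functions on a polytope. Donaldson put it in this form in \cite{D1}
and settled the constant scalar curvature case for surfaces in \cite{D3}.
Chen, Li and Sheng treated extremal metrics on toric surfaces \cite{CLS2},
and showed that uniform stability is necessary in every dimension
\cite{CLS3}.

Existence in higher dimensions came from the a priori estimates of Chen and
Cheng \cite{CC1,CC2}, which also underlie the recent results for general
polarized manifolds (see \cite{BJ,Tr}). Working with Sz\'ekelyhidi's
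stability for filtrations \cite{Sz}, Li, Lian and Sheng obtained the
following criterion.

\begin{theorem}[\cite{LLS}]\label{main}
Let $(M,\omega)$ be a compact toric manifold of dimension $n$ with Delzant
polytope $\Delta$, and let $A\in C^\infty(\bar\Delta)$. The class
$[\omega]$ contains a smooth $T^n$-invariant K\"ahler metric with scalar
curvature $A$ if and only if $(\Delta,A)$ is relatively
$\widehat K$-polystable.
\end{theorem}

Here $A$ is read as a function on $M$ through the moment map of the metric.
Extremal metrics correspond to affine $A$.

The analogous equation on toric fibrations is due to Donaldson \cite{D4},
and was studied for two-dimensional fibers in \cite{CHLLS}. The criterion
extends to it.

\begin{theorem}[\cite{LLS}]\label{bundle}
Let $G\times_KM$ be a homogeneous toric bundle with fiber $M$ as above and
Duistermaat--Heckman polynomial $\DD>0$, and let
$A\in C^\infty(\bar\Delta)$. There is a smooth $(G,T^n)$-invariant K\"ahler
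metric on $G\times_KM$ with moment polytope $\Delta$ and scalar curvature
$A+h_G$ if and only if $(\Delta,\DD,A)$ is relatively
$\widehat K$-polystable.
\end{theorem}

The proof in \cite{LLS} has three stages. Uniform stability is derived from
a study of the normal map of a limiting convex function. The entropy is
then bounded by means of the Mabuchi functional and Darvas's distance
$d_1$. Finally the Chen--Cheng estimates are quoted. These rest on Yau's
theorem, the $\alpha$-invariant, a $W^{2,p}$ estimate and Moser iteration.
Liu \cite{Liu} has recently replaced the last two ingredients by integral
estimates for relative entropies, keeping the first two. His is the
shortest route to these estimates known to us.

The proof below uses no entropy bound and none of these tools. We quote
only the standard description of toric metrics and standard elliptic
regularity, both recalled in Section \ref{prelim}. Uniform stability
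follows from one explicit truncation. The potential and the volume form are
then bounded by Alexandrov's argument and an explicit barrier. The main
simplification is in the second order estimate. Let $f$ be the K\"ahler
potential on $\R^n$, and put
\[
\psi=\log\det(f_{ij})-Nf+\langle q,x\rangle .
\]
For suitable constants $N$ and $q$, one application of the maximum
principle bounds $e^{\psi/2}f^{ij}\psi_i\psi_j$ on all of $\R^n$. Two
choices of $q$ give functions $\psi$ that differ by a linear function, so
this gradient bound already controls $(f^{ij})$. It does so uniformly up to
the toric divisors.

\begin{remark}
Several ingredients are borrowed. The truncation in Section \ref{convex} is
that of \cite{LLS}; we write it in closed form and use it at one fixed
height. The cancellation in Bochner's formula produced by the square root
of the volume ratio was used by Chen--Li--Sheng (see also
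\cite[\S4]{CHLLS}) and by Chen--Cheng \cite{CC1}. The upper bound in Lemma
\ref{C0} is modeled on the test function of \cite{CC1}, with an explicit
function in place of the solution of an auxiliary Monge--Amp\`ere equation.
The lower bound there is the argument of \cite[Proposition 3.1]{CLS1}. The
proofs of necessity and openness are the usual ones (compare
\cite{ZZ,CLS3} and \cite{LS,D2}). What we have not found in the literature
is the route to the $C^0$ estimate through Lemma \ref{decay}, and the
passage from a global gradient bound to the metric bound in Lemmas
\ref{grad} and \ref{C2}.
\end{remark}

Section \ref{prelim} fixes notation and Section \ref{convex} proves uniform
stability. Theorem \ref{main} is proved in Section \ref{proof} and Theorem
\ref{bundle} in Section \ref{bundles}.

\section{\bf Preliminaries}\label{prelim}

\subsection{Toric metrics}
Translate $\Delta$ so that it contains $0$, and write
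\[
\Delta=\{l_\nu>0,\ 1\le\nu\le d\},\qquad
l_\nu(\xi)=\langle\xi,a_\nu\rangle+l_\nu(0),\qquad
v=\sum_\nu l_\nu\log l_\nu ,
\]
where the $a_\nu$ are the primitive inward normals. Invariant functions on
the open orbit of $M$ are functions of the logarithmic coordinates
$x\in\R^n$. The Legendre transform $g(x)$ of $v$ is a potential of the
Guillemin metric $\omega_g\in[\omega]$. The invariant K\"ahler metrics in
this class are the forms $\omega_f=\omega_g+\sqrt{-1}\p\bar\p\phi>0$, where
$f=g+\phi$ and $\phi\in C^\infty(M)$ is invariant. Let $\mathbf S$ be the
set of Legendre transforms $u$ of these functions $f$.

We write $D$ and subscripts $i,j,k$ for derivatives in $x$, and $\nabla$
and $\p_i$ for derivatives in $\xi$. Repeated Latin indices are summed. The
two sets of variables are related by $\xi=Df$ and $x=\nabla u$. The inverse
$(u^{ij})$ of the Hessian of $u$ equals $(f_{ij})$, and $(f^{ij})$ is the
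inverse of $(f_{ij})$. The following facts are standard
\cite{Gu,Ab,ACGT,D1}.

\begin{itemize}
\item[(T1)] $u\in\mathbf S$ if and only if $u-v\in C^\infty(\bar\Delta)$
and $u$ has positive definite Hessian on $\Delta$ and along each open face.
The function $\xi=Df$ extends to the moment map $M\to\bar\Delta$, and the
invariant smooth functions on $M$ are the smooth functions of $\xi$. The
fields $\p/\p x_i$ extend smoothly to $M$.

\item[(T2)] The $u^{ij}$ are smooth on $\bar\Delta$, and
$\det(u^{ij})/\prod_\nu l_\nu$ is smooth and positive there. On the facet
$l_\nu=0$ we have $u^{ij}a_{\nu j}=0$ and $\p_iu^{ij}a_{\nu j}=1$.

\item[(T3)] Let $p$ be a vertex. Number the facets so that
$l_1(p)=\dots=l_n(p)=0$, and take $a_1,\dots,a_n$ as the basis of the
lattice. Then $U_p=\{l_\nu(\xi)>0\text{ for all }\nu>n\}\subset M$ does not
depend on $u$, and is a copy of $\mathbb C^n$ with $|z_i|^2=e^{x_i}$. The
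closed unit polydiscs of these charts cover $M$.
\end{itemize}

The scalar curvature of $\omega_f$ is $\mathcal S(u)=-\p_i\p_ju^{ij}$, so
Theorem \ref{main} concerns the Abreu equation
\begin{equation}\label{abreu}
\mathcal S(u)=A,\qquad u\in\mathbf S .
\end{equation}
Put
\begin{gather*}
W=\log\det(f_{ij}),\qquad W_g=\log\det(g_{ij}),\qquad
F=W-W_g=\log(\omega_f^n/\omega_g^n),\\
\Box h=f^{ij}h_{ij},\qquad \|dh\|^2=f^{ij}h_ih_j=u^{ij}\p_ih\,\p_jh .
\end{gather*}
Thus $\Box$ is the Laplacian of $\omega_f$. Since
$\p_ju^{ij}=f^{jk}f_{ijk}=W_i$, we have
\begin{equation}\label{box}
\Box W=-\mathcal S(u),\qquad \Box f=n,\qquad \Box\xi_k=W_k .
\end{equation}
By (T1), (T2) and $f=\langle x,\xi\rangle-u$, we have modulo
$C^\infty(\bar\Delta)$
\begin{equation}\label{asym}
x\equiv\sum_\nu a_\nu\log l_\nu,\qquad
f\equiv-\sum_\nu l_\nu(0)\log l_\nu,\qquad
W\equiv\sum_\nu\log l_\nu .
\end{equation}
As $u$ is bounded, $f$ differs from the support function
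$\max_{\xi\in\bar\Delta}\langle x,\xi\rangle$ by a bounded function. In
particular $f\to+\infty$ as $|x|\to\infty$. For $u=v$, this and
\eqref{asym} show that $|x|$, $g$ and $-W_g$ are comparable up to additive
constants. So there are $\delta,C_0>0$, depending only on $\Delta$, with
\begin{equation}\label{Wg}
-C_0(1+|x|)\le W_g(x)\le C_0-4\delta|x| .
\end{equation}

\subsection{Relative $\widehat K$-polystability}
Let $d\mu$ be Lebesgue measure, and let $d\sigma$ be $|a_\nu|^{-1}$ times
the Euclidean measure on the facet $l_\nu=0$. Donaldson's functional is
\[
\LL_A(h)=\int_{\p\Delta}h\,d\sigma-\int_\Delta Ah\,d\mu .
\]

\begin{defn}\label{stable}
The pair $(\Delta,A)$ is \emph{relatively $\widehat K$-polystable} if
$\LL_A(h)\ge0$ for every convex $h:\bar\Delta\to\R$, with equality only
when $h$ is affine in $\Delta$.
\end{defn}

This forces $\LL_A$ to vanish on affine functions. It makes no difference
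whether $h$ is required to be lower semicontinuous, as it may be in
\cite{LLS}: we prove necessity for all convex $h$, and use only Lipschitz
$h$ for sufficiency.

For $u\in\mathbf S$ and $h\in C^\infty(\bar\Delta)+\R v$ we have
Donaldson's identity \cite{D1}
\begin{equation}\label{parts}
\LL_{\mathcal S(u)}(h)=\int_\Delta u^{ij}\p_i\p_jh\,d\mu .
\end{equation}
To see it, integrate by parts twice on $r\Delta$ and let $r\to1$. By (T2),
the boundary term containing $\nabla h$ is $O((1-r)|\log(1-r)|)$, and the
other boundary term tends to $\int_{\p\Delta}h\,d\sigma$.

\subsection{Elliptic regularity}
Besides linear elliptic theory we use the following form of the
Evans--Krylov estimate, which is also the last step in \cite{CC1} and
\cite{Liu}.

\begin{theorem}[\cite{Wa,TWWY}]\label{EK}
Let $\phi\in C^\infty(M)$ and $\omega'=\omega_g+\sqrt{-1}\p\bar\p\phi$.
Suppose that $\Lambda^{-1}\omega_g\le\omega'\le\Lambda\omega_g$ and
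$\|\phi\|_{C^0}+\|\log(\omega'^n/\omega_g^n)\|_{C^{1/2}}\le\Lambda$. Then
$\|\phi\|_{C^{2,\alpha}}\le C$, where $\alpha\in(0,1)$ and $C$ depend only
on $(M,\omega_g)$ and $\Lambda$.
\end{theorem}

\section{\bf Estimates of convex functions}\label{convex}

Call a convex function $u$ \emph{normalized} if $u\ge u(0)=0$. Let
$\mathcal C_0$ be the set of normalized convex functions in
$C(\bar\Delta)\cap C^\infty(\Delta)$.

If $\xi=t\zeta$ with $\zeta$ in the facet $l_\nu=0$, then
$d\mu=l_\nu(0)t^{n-1}dt\,d\sigma(\zeta)$. Put $\kappa=\max_\nu l_\nu(0)$.
If $w$ is nondecreasing along the rays from $0$ and vanishes on $r\Delta$,
where $0\le r<1$, it follows that
\begin{equation}\label{polar}
\int_\Delta w\,d\mu\le\kappa(1-r)\int_{\p\Delta}w\,d\sigma .
\end{equation}
This applies with $r=0$ to any $u\in\mathcal C_0$. The value of a convex
function at the center of a ball is at most its mean, and its gradient is
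bounded by difference quotients. Hence, as in \cite{D1}, for each $r<1$
\begin{equation}\label{interior}
\sup_{r\bar\Delta}\,(u+|\nabla u|)\le C_r\int_{\p\Delta}u\,d\sigma
\qquad(u\in\mathcal C_0).
\end{equation}

\begin{theorem}\label{uniform}
If $(\Delta,A)$ is relatively $\widehat K$-polystable, there is $\lambda>0$
such that
\begin{equation}\label{unif}
\LL_A(u)\ge\lambda\int_{\p\Delta}u\,d\sigma
\qquad\text{for all }u\in\mathcal C_0 .
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\int_{\p\Delta}u\,d\sigma=1$. Fix $r\in(0,1)$ with
$\kappa(1-r)\max|A|\le\frac12$. By \eqref{interior} there is $H>0$,
independent of $u$, such that $\langle\xi,\nabla u\rangle-u\le H$ on
$r\Delta$. For $\xi\in\R^n$ define
\[
\tilde u(\xi)=\inf\{\,s\,u(\xi/s)+(s-1)H\ :\ s\ge1,\ \xi\in s\bar\Delta\,\}.
\]
The expression minimized is jointly convex in $(s,\xi)$ on a convex set, so
$\tilde u$ is convex. It is normalized, and $s=1$ gives $\tilde u\le u$ on
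$\bar\Delta$. Taking $s=4$ and using \eqref{interior}, we bound $\tilde u$
on $2\bar\Delta$. So $\tilde u$ is $C$-Lipschitz on $\bar\Delta$, with $C$
independent of $u$.

On $\bar\Delta$ consider
\[
w(\xi)=u(\xi)-\tilde u(\xi)
=\sup_{s\ge1}\,\bigl[u(\xi)-s\,u(\xi/s)-(s-1)H\bigr]\ge0 .
\]
Each bracket is nondecreasing along rays, because
$\langle\xi,\nabla u(\xi)-\nabla u(\xi/s)\rangle\ge0$. Since $u$ lies above
its tangent plane at $\xi$, each bracket is also at most
$(s-1)(\langle\xi,\nabla u\rangle-u-H)$. So $w$ is nondecreasing along rays
and vanishes on $r\Delta$. Now \eqref{polar} gives
$\LL_A(w)\ge\frac12\int_{\p\Delta}w\,d\sigma$, that is,
\[
\LL_A(u)\ge\LL_A(\tilde u)
+\frac12\Bigl(1-\int_{\p\Delta}\tilde u\,d\sigma\Bigr).
\]
The normalized $C$-Lipschitz convex functions with boundary integral at
most $1$ form a compact subset of $C(\bar\Delta)$. The right side is a
continuous function of $\tilde u$ on this set. It equals $\frac12$ at
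$\tilde u=0$ and is positive elsewhere by stability. Its minimum is the
required $\lambda$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}\label{proof}

\subsection{Necessity}\label{nec}
Let $u$ solve \eqref{abreu}, and fix $\chi\in C_c^\infty(\Delta)$ with
$0\le\chi\le1$. By \eqref{parts}, $\LL_A$ vanishes on affine functions, and
every convex $h\in C^\infty(\bar\Delta)$ satisfies
\begin{equation}\label{chi}
\LL_A(h)\ge\int_\Delta h\,\p_i\p_j(\chi u^{ij})\,d\mu .
\end{equation}
Now let $h:\bar\Delta\to\R$ be any convex function. We may take it
normalized, and it is bounded by its values at the vertices. By
mollification, \eqref{chi} holds for $h(r\xi)$ when $r<1$. As $r\to1$ the
integrals over $\Delta$ converge, while $h(r\xi)\le h(\xi)$ on $\p\Delta$.
So \eqref{chi} holds for $h$. Its right side is the integral of
$\chi u^{ij}$ against the positive semidefinite matrix of measures
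$\p_i\p_jh$. Hence $\LL_A(h)\ge0$. If equality holds, these measures vanish
because $\chi$ is arbitrary, and $h$ is affine in $\Delta$.

\subsection{Estimates of the potential and the volume form}\label{zero}
In this subsection and the next we assume \eqref{unif}, and $u$ is a
normalized solution of \eqref{abreu}. The letters $C,c$ denote positive
constants that depend only on $\Delta$, $\lambda$ and a bound for
$\|A\|_{C^1(\bar\Delta)}$.

Put $\tau=f_{kk}=u^{kk}$. Taking $h=u$ and $h=|\xi|^2/2$ in \eqref{parts}
gives
\begin{equation}\label{L1}
\int_{\p\Delta}u\,d\sigma\le\frac{n\mu(\Delta)}{\lambda},\qquad
\int_\Delta\tau\,d\mu\le C .
\end{equation}
Also $u(0)=0$ and $u\ge0\ge v-C$, so that
\begin{equation}\label{signs}
f\ge0,\qquad \phi\le C .
\end{equation}

\begin{lemma}\label{decay}
$W(x)\le C-\delta|x|$ on $\R^n$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$, and let $E$ be the closed ball of radius $\delta$
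about $-2\delta e$. The function $F$ is continuous on $M$, so by \eqref{Wg}
the function $W-\langle q,\cdot\rangle$ attains its maximum on $\R^n$ for
each $q\in E$. Let $\Gamma$ be the closed set of all these maximum points.
Then $DW(\Gamma)=E$. On $\Gamma$ we have $-D^2W\ge0$ and
$-f^{ij}W_{ij}=A\le C$, so $\det(-D^2W)\le C\det D^2f$ by the
arithmetic--geometric mean inequality. The area formula gives
\[
\mu(E)\le\int_\Gamma\det(-D^2W)\,dx\le C\int_\Gamma\det D^2f\,dx
=C\mu(Df(\Gamma)).
\]
Therefore $\mu(Df(\Gamma)\cap r\Delta)\ge c$ for some $r\le1-c$. By
\eqref{L1}, there is $y\in\Gamma$ with $Df(y)\in r\Delta$ and
$\tau(y)\le C$. Then $W(y)\le C$. Moreover $y=\nabla u(Df(y))$, so
$|y|\le C$ by \eqref{interior} and \eqref{L1}. With $q=DW(y)\in E$ we
conclude that
\[
W(te)\le W(y)+\langle q,te-y\rangle\le C-\delta t\qquad(t\ge0).\qedhere
\]
\end{proof}

\begin{lemma}\label{C0}
$|\phi|+|F|\le C$ on $M$.
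\end{lemma}

\begin{proof}
The Ricci form of $\omega_g$ is given by $-D^2W_g$. So we can fix $N>1$,
depending only on $\Delta$, such that both functions $(N-1)g\pm W_g$ are
convex. Let $\epsilon=\delta/(2C_0)$ and
$\tilde g(x)=g(\epsilon x)/\epsilon$. Both $g$ and $\tilde g$ are within a
constant of the support function of $\Delta$. With \eqref{Wg} this gives
\[
|\tilde g-g|\le C,\qquad \log\det D^2\tilde g\ge-C-\tfrac\delta2|x| .
\]
For $0<\eta\le1$ consider
\begin{align*}
Z&=F-N\phi+(\tilde g-g)-\eta f\\
 &=W+\bigl[(N-1)g-W_g\bigr]+\tilde g-(N+\eta)f .
\end{align*}
By the first line, $Z$ attains its maximum at some $y\in\R^n$. By the
second, $0\ge\Box Z\ge f^{ij}\tilde g_{ij}-C$ at $y$. The
arithmetic--geometric mean inequality and Lemma \ref{decay} give
\[
-C-\tfrac\delta2|y|\le\log\det D^2\tilde g(y)\le W(y)+C\le C-\delta|y| .
\]
So $|y|\le C$. Since $W\le C$ and $f\ge0$, it follows that $Z\le Z(y)\le C$.
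Letting $\eta\to0$, we obtain
\[
F-N\phi\le C\quad\text{on }M .
\]
At a minimum point of $\phi$ on $M$ we have $\omega_f\ge\omega_g$, so
$F\ge0$ there. Hence $\phi\ge-C$. With \eqref{signs} we get $|\phi|\le C$
and $F\le C$.

Finally,
\[
\Box(F+N\phi)=-A+Nn-\Box(W_g+Ng)\le C-\tr_{\omega_f}\omega_g
\le C-ne^{-F/n},
\]
and the resulting inequality extends to $M$ by continuity. So $F\ge-C$ at a
minimum point of $F+N\phi$. As $|\phi|\le C$, we get $F\ge-C$ everywhere.
\end{proof}

\subsection{Estimates of the metric}
For $N>0$ and $q\in\R^n$ put
\begin{equation}\label{psi}
\psi=W-Nf+\langle q,x\rangle
=(F-N\phi)+\bigl(W_g-Ng+\langle q,x\rangle\bigr).
\end{equation}
By \eqref{asym}, modulo $C^\infty(\bar\Delta)$,
\begin{equation}\label{exps}
\psi\equiv\sum_\nu m_\nu\log l_\nu,\qquad
m_\nu=1+Nl_\nu(0)+\langle q,a_\nu\rangle .
\end{equation}

\begin{lemma}\label{grad}
Suppose that each $m_\nu$ is either $0$ or at least $2$. Then
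$e^{\psi/2}\|d\psi\|^2\le C$ on $\R^n$, where $C$ may also depend on $N$
and $q$.
\end{lemma}

\begin{proof}
The last term of \eqref{psi} does not depend on $u$, and is bounded above
by \eqref{exps} applied to $v$. So $\psi\le C$ by Lemma \ref{C0}. Write
$P=\|d\psi\|^2$. By (T2), $\|d\log l_\nu\|^2=O(1/l_\nu)$. The hypothesis on
the $m_\nu$ therefore makes $e^{\psi/2}P$ bounded, by a constant that may
so far depend on $u$.

By \eqref{box}, $\rho:=\Box\psi=-A-Nn$ is a function of $\xi$ with
$|\rho|+|\nabla\rho|\le C$. Define
\[
\Box'h=e^{-\psi/2}\,\Box(e^{\psi/2}h)
=\Box h+f^{ij}\psi_ih_j+\bigl(\tfrac14P+\tfrac12\rho\bigr)h .
\]
To compute $\Box'P$ at a point, change $x$ linearly so that
$f_{ij}=\delta_{ij}$ there. Put $B_{ij}=f_{ijk}\psi_k$. Differentiating
$P=f^{ij}\psi_i\psi_j$, $\rho=f^{ij}\psi_{ij}$ and $W$, we find
\begin{align*}
P_k&=(2\psi_{ik}-B_{ik})\psi_i,\\
\Box P&=2\psi_{ikk}\psi_i+2|D^2\psi|^2-4B_{ij}\psi_{ij}+2|B|^2
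        -f_{ijkk}\psi_i\psi_j,\\
\rho_i\psi_i&=\psi_{ikk}\psi_i-B_{ij}\psi_{ij},\\
W_{ij}\psi_i\psi_j&=f_{ijkk}\psi_i\psi_j-|B|^2 .
\end{align*}
The last three lines give Bochner's formula
\begin{equation}\label{bochner}
\Box P=|D^2\psi|^2+|D^2\psi-B|^2-W_{ij}\psi_i\psi_j+2\rho_i\psi_i .
\end{equation}
Add $\psi_kP_k+(\frac14P+\frac12\rho)P$ and use
$\psi_{ij}-W_{ij}=-N\delta_{ij}$. The Ricci term $W_{ij}\psi_i\psi_j$
cancels, and
\[
\Box'P=|D^2\psi|^2+\bigl|D^2\psi-B+\tfrac12D\psi\otimes D\psi\bigr|^2
+\bigl(\tfrac12\rho-N\bigr)P+2\rho_i\psi_i .
\]
Drop the squares and return to the original coordinates, where the last
term is $2f^{ij}\rho_i\psi_j=2\psi_k\p_k\rho$. Since $|D\psi|^2\le\tau P$,
\[
\Box'P\ge-CP-C\sqrt{\tau P}.
\]
Next, by \eqref{box} and $DW=D\psi+N\xi-q$,
\[
\Box'|\xi|^2=2\tau+2\xi_k(W_k+\psi_k)
+\bigl(\tfrac14P+\tfrac12\rho\bigr)|\xi|^2
\ge2\tau-C\sqrt{\tau P}-C .
\]
Adding the two inequalities gives $\Box'(P+|\xi|^2)\ge-C_1(P+1)$ for a
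uniform constant $C_1$. Also $\Box'1\ge\frac14P-C$. Hence the bounded
function
\[
Q=e^{\psi/2}\bigl(P+|\xi|^2+4C_1+4\bigr)
\]
satisfies
\[
\Box Q\ge e^{\psi/2}(P-C)\ge Q-C .
\]
For $\eta>0$ the function $Q-\eta f$ attains its maximum on $\R^n$. At that
point $\Box Q\le n\eta$, so $Q\le C+n\eta$. As $f\ge0$, we get
$Q-\eta f\le C+n\eta$ everywhere. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{C2}
$C^{-1}\omega_g\le\omega_f\le C\omega_g$ and $\|F\|_{C^1(M)}\le C$.
\end{lemma}

\begin{proof}
Fix a vertex $p$ and use the coordinates of (T3). Consider the $n+1$
functions
\[
\psi^{(0)}=W-N(f-\langle p,x\rangle)-(x_1+\dots+x_n),\qquad
\psi^{(i)}=\psi^{(0)}+2x_i\quad(1\le i\le n).
\]
For $\nu\le n$ their exponents $m_\nu$ are all $0$, except that $m_i=2$ for
$\psi^{(i)}$. For $\nu>n$ the exponents are $Nl_\nu(p)$ plus a constant
independent of $N$, and $l_\nu(p)>0$. So Lemma \ref{grad} applies to all of
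them for a large $N$ depending only on $\Delta$.

For $\psi^{(0)}$, the last term of \eqref{psi} is a fixed smooth function
on $U_p$, by \eqref{exps} applied to $v$. Lemma \ref{C0} therefore gives
$|\psi^{(0)}|\le C$ on the closed unit polydisc. There Lemma \ref{grad}
reads
\[
\|d\psi^{(0)}\|^2\le C,\qquad e^{x_i}\|d\psi^{(i)}\|^2\le C .
\]
Since $e^{x_i}\le1$ on the polydisc, for each $i$ we obtain
\[
|dz_i|^2_{\omega_f}=e^{x_i}\|dx_i\|^2
=\tfrac14e^{x_i}\|d\psi^{(i)}-d\psi^{(0)}\|^2\le C .
\]
This extends to the divisors by continuity, and the polydiscs cover $M$. So
$\omega_f\ge c\,\omega_g$. Together with $F\le C$ this gives
$\omega_f\le C\omega_g$.

Now $\phi$ and its $\omega_g$-Laplacian are bounded, so
$\|\phi\|_{C^{1,1/2}}\le C$. The bound on $\|d\psi^{(0)}\|$ and \eqref{psi}
then bound $dF$ on each polydisc.
\end{proof}

By Theorem \ref{EK}, $\phi$ is bounded in $C^{2,\alpha}(M)$. On $M$,
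equation \eqref{abreu} is the system
\begin{equation}\label{system}
\omega_f^n=e^F\omega_g^n,\qquad
\Box F=-A(Dg+D\phi)+\tr_{\omega_f}\Ric(\omega_g).
\end{equation}
Suppose $\phi$ is bounded in $C^{k,\alpha}$ with $k\ge2$. Schauder's
estimate for the second equation bounds $F$ in $C^{k,\alpha}$. The first
equation, differentiated once, then bounds $\phi$ in $C^{k+1,\alpha}$.
Thus, for every $k$,
\begin{equation}\label{all}
\|\phi\|_{C^k(M)}\le C(k,\Delta,\lambda,\|A\|_{C^{k+1}(\bar\Delta)}).
\end{equation}

\subsection{The continuity method}\label{cont}
Let $(\Delta,A)$ be relatively $\widehat K$-polystable. Put
$A_0=\mathcal S(v)$ and $A_t=(1-t)A_0+tA$. By \S\ref{nec}, $(\Delta,A_0)$
is also relatively $\widehat K$-polystable. So every $\LL_{A_t}$ vanishes
on affine functions, and by Theorem \ref{uniform} inequality \eqref{unif}
holds for all $A_t$, $0\le t\le1$, with a single $\lambda$. Let $I$ be the
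set of $t\in[0,1]$ for which $\mathcal S(u)=A_t$ has a solution in
$\mathbf S$. It contains $0$. Any solution can be normalized by adding an
affine function, so $I$ is closed by Lemma \ref{C2}, \eqref{all} and the
Arzel\`a--Ascoli theorem.

To see that $I$ is open, let $\mathcal S(u)=A_t$. For $\ell$ affine,
consider the map
\[
(\phi,\ell,s)\longmapsto
\mathrm{Scal}(\omega_{g+\phi})-(A_s+\ell)(Dg+D\phi),
\]
where $\phi$ is an invariant $C^{4,\alpha}$ potential and the values are
invariant $C^\alpha$ functions on $M$. Its derivative $\mathcal D$ in
$\phi$ at the given solution is $-\Box^2$ plus lower order terms, so it is
Fredholm of index zero. A variation $h$ of $\phi$ is a variation $-h$ of
$u$. The motion of the moment map contributes nothing to $\mathcal D$,
because $\mathcal S(u)-A_t$ vanishes identically. Differentiating
\eqref{parts} in $u$ therefore gives, for smooth $h$ and $h'$,
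\[
\int_\Delta h'\,\mathcal Dh\,d\mu
=-\int_\Delta u^{ik}u^{jl}\,\p_k\p_lh\;\p_i\p_jh'\,d\mu .
\]
Hence the kernel of $\mathcal D$ consists of the affine functions, and its
range is their orthogonal complement. The derivative in $(\phi,\ell)$ is
thus onto. For $s$ near $t$, the implicit function theorem and elliptic
regularity give $u_s\in\mathbf S$ and an affine $\ell_s$ with
$\mathcal S(u_s)=A_s+\ell_s$. By \eqref{parts},
\[
\int_\Delta\ell_s^2\,d\mu
=\LL_{A_s}(\ell_s)-\LL_{\mathcal S(u_s)}(\ell_s)=0 .
\]
So $\ell_s=0$ and $I$ is open. Therefore $1\in I$, which proves Theorem
\ref{main}.\qed

\section{\bf Scalar curvatures on homogeneous toric bundles}\label{bundles}

\subsection{The generalized Abreu equation}
Let $G/K$ be a generalized flag manifold, with $K$ acting on $M$ through a
surjection onto $T^n$. We recall the reduction to the polytope from
\cite{D4} and \cite[\S2]{CHLLS}. The metrics in Theorem \ref{bundle} are
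given by potentials $u\in\mathbf S$. Their scalar curvature is
$\mathcal S_\DD(u)+h_G$, where $h_G$ is a fixed smooth function on
$\bar\Delta$ and
\[
\mathcal S_\DD(u)=-\DD^{-1}\p_i\p_j(\DD u^{ij}).
\]
The polynomial $\DD$ is a product of affine functions that are positive on
$\bar\Delta$, so $\log\DD$ is concave. Relative $\widehat K$-polystability
of $(\Delta,\DD,A)$ is Definition \ref{stable} with $\DD\,d\mu$ and
$\DD\,d\sigma$ in place of $d\mu$ and $d\sigma$.

\subsection{Proof of Theorem \ref{bundle}}
It suffices to prove the following statement.

\begin{theorem}
Let $\DD,A\in C^\infty(\bar\Delta)$, with $\DD>0$ and $\log\DD$ concave.
The equation $\mathcal S_\DD(u)=A$ has a solution in $\mathbf S$ if and
only if $(\Delta,\DD,A)$ is relatively $\widehat K$-polystable.
\end{theorem}

\begin{proof}
Write $b=\log\DD$, $b^i=\p_ib$ and $b^{ij}=\p_i\p_jb$. Redefine
\[
W=\log\det(f_{ij})+b(\xi),\qquad \Box h=f^{ij}h_{ij}+b^ih_i ,
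\]
and put $F=W-W_g$ with $W_g$ unchanged. Then $\Box$ is still an elliptic
operator on $M$, and \eqref{asym} still holds. Now
$\DD^{-1}\p_j(\DD u^{ij})=W_i$, and \eqref{box} becomes
\[
\Box W=-\mathcal S_\DD(u),\qquad \Box f=n+b^i\xi_i,\qquad \Box\xi_k=W_k .
\]
We go through the steps above, allowing constants to depend on $\DD$.

\emph{Stability.} Identity \eqref{parts} holds for $\mathcal S_\DD$ and the
weighted measures, since the only new boundary term contains the factor
$u^{ij}a_{\nu j}=0$. Inequality \eqref{polar} holds with $\kappa$
multiplied by $\max\DD/\min\DD$. So Theorem \ref{uniform} and \eqref{L1}
follow as before. So does \S\ref{nec}, with $\chi\DD u^{ij}$ in place of
$\chi u^{ij}$ in \eqref{chi}.

\emph{Lemmas \ref{decay} and \ref{C0}.} The functions $W$ and $F$ have
changed by the bounded term $b$. In Lemma \ref{decay} we have
$|DW|\le3\delta$ on $\Gamma$, so $-f^{ij}W_{ij}\le C$ still holds there. In
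Lemma \ref{C0} we use $\Box W=-A$, and otherwise apply $\Box$ only to $f$,
$g$, $\tilde g$ and $W_g$. The gradients of the first three lie in
$\Delta$, and $(W_g)_i=\p_jv^{ij}$ is bounded by (T2). So the first order
part of $\Box$ changes only the constants.

\emph{Lemma \ref{grad}.} Now
$\rho=\Box\psi=-A-N(n+b^i\xi_i)+b^iq_i$, which is again a function of $\xi$
bounded in $C^1$. At a point where $f_{ij}=\delta_{ij}$, three terms of
\eqref{bochner} change:
\begin{align*}
\Box P\quad&\text{increases by}\quad
   2b^k\psi_{ik}\psi_i-b^kB_{ik}\psi_i,\\
2\rho_i\psi_i\quad&\text{increases by}\quad
   2b^k\psi_{ik}\psi_i+2b^{ij}\psi_i\psi_j,\\
W_{ij}\psi_i\psi_j\quad&\text{increases by}\quad
   b^kB_{ik}\psi_i+b^{ij}\psi_i\psi_j .
\end{align*}
So \eqref{bochner} holds with the extra term $-b^{ij}\psi_i\psi_j$ on the
right. This term is nonnegative by concavity, and we drop it with the
squares. The rest of the proof uses only $\psi_{ij}-W_{ij}=-Nf_{ij}$,
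$DW=D\psi+N\xi-q$, $\Box\xi_k=W_k$ and $\Box f\le C$, all of which remain
true.

\emph{Conclusion.} Lemma \ref{C2} follows as before, and its proof bounds
$\xi=Dg+D\phi$ in $C^{1/2}(M)$. Hence
$\log(\omega_f^n/\omega_g^n)=F-b(\xi)$ is bounded in $C^{1/2}(M)$, and
Theorem \ref{EK} applies. The system \eqref{system} becomes
\[
\omega_f^n=e^{F-b(\xi)}\omega_g^n,\qquad
\Box F=-A(\xi)+\tr_{\omega_f}\Ric(\omega_g)-b^i(\xi)(W_g)_i .
\]
The new terms involve only first derivatives of $\phi$, so the same
induction gives \eqref{all}. As an operator on $\phi$, $\mathcal S_\DD$ has
the same principal part as the scalar curvature. Thus \S\ref{cont} applies
with $\mathcal S_\DD$ and $\DD\,d\mu$ in place of $\mathcal S$ and $d\mu$.
\end{proof}

\end{document}
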